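\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\vp}{\varphi}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\Ub}{\mathbf{U}}
\newcommand{\rb}{\mathbf{r}}
\newcommand{\nb}{\mathbf{n}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Hc}{\mathbf{H}_{c,\mathrm{div}}}
\newcommand{\Lc}{\mathbf{L}_{c,\mathrm{div}}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tu}{\tilde{\mathbf{u}}}
\newcommand{\tvp}{\tilde{\varphi}}

\title{A short proof of existence and weak-strong uniqueness for the Cahn-Hilliard-Stokes-Darcy system in karstic geometry}
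\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Han, Wang and Wu that the Cahn-Hilliard-Stokes-Darcy system in karstic geometry has global finite energy weak solutions in 2D and 3D. The approximate problem is an ordinary differential equation, and one limit covers both the time-dependent and the stationary Stokes equation. Weak-strong uniqueness is derived in the same framework. One degenerate case, admitted by the wording of the original theorems, is excluded; an example shows that both theorems can fail there.
\end{abstract}

\section{Introduction}

In a karst aquifer or a vuggy oil reservoir, fluid moves through open conduits and through the porous rock around them. A diffuse-interface model for two fluids of equal density in such a geometry was derived by Han, Sun and Wang \cite{HSW}. Han, Wang and Wu \cite{HWW} proved that it has global weak solutions, and that these coincide with a regular solution whenever one exists. The purpose of this paper is to prove their results by more elementary means.

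Let $\Omega\subset\mathbb{R}^d$ ($d=2,3$) be a bounded connected domain of class $C^{2,1}$ with outer normal $\nb$. The conduit $\Omega_c$ and the matrix $\Omega_m$ are disjoint nonempty open sets with Lipschitz boundaries, and $\overline\Omega=\overline\Omega_c\cup\overline\Omega_m$. The matrix is connected, as it is in \cite{HWW}, where the Poincar\'e inequality on $\Omega_m$ is used. We put
$$\Gamma_{cm}=\partial\Omega_c\cap\partial\Omega_m,\qquad \Gamma_c=\partial\Omega_c\setminus\Gamma_{cm},\qquad \Gamma_m=\partial\Omega_m\setminus\Gamma_{cm}.$$
The set $\Gamma_c$ may be empty. On $\Gamma_{cm}$, the unit normal directed into the matrix is $\nb_{cm}$, and $\btau_1,\dots,\btau_{d-1}$ is an orthonormal tangent frame. Subscripts $c$ and $m$ indicate restriction to $\Omega_c$ and $\Omega_m$.

\textbf{Governing PDE system}. With the normalization of \cite{HWW}, the velocity $\ub$, the pressures $P_c,P_m$, the phase function $\vp$ and the chemical potential $\mu$ satisfy
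\begin{align}
&\varpi\partial_t\ub_c=\nabla\cdot\mathbb{T}+\mu\nabla\vp,\qquad \nabla\cdot\ub_c=0,&&\text{in }\Omega_c,\label{sys1}\\
&\nu(\vp)\Pi^{-1}\ub_m=-\nabla P_m+\mu\nabla\vp,\qquad \nabla\cdot\ub_m=0,&&\text{in }\Omega_m,\label{sys2}\\
&\partial_t\vp+\ub\cdot\nabla\vp=\nabla\cdot(\M(\vp)\nabla\mu),\qquad \mu=-\epsilon\Delta\vp+\epsilon^{-1}f(\vp),&&\text{in }\Omega.\label{sys3}
\end{align}
Here $\mathbb{T}=2\nu(\vp)\DD(\ub_c)-P_c\mathbb{I}$, $\DD$ is the symmetric gradient, and $f=F'$ with $F(s)=\frac14(s^2-1)^2$. The viscosity is $\nu$, the mobility is $\M$ and the permeability is $\Pi$. The constants $\epsilon>0$ and $\varpi\ge0$ are fixed.

\textbf{Initial and boundary conditions}. We prescribe $\vp|_{t=0}=\vp_0$ and, if $\varpi>0$, also $\ub_c|_{t=0}=\ub_0$. On the outer boundary,
\begin{equation}
\ub_c=\mathbf{0}\ \text{ on }\Gamma_c,\qquad \ub_m\cdot\nb=0\ \text{ on }\Gamma_m,\qquad \partial_{\nb}\vp=\partial_{\nb}\mu=0\ \text{ on }\partial\Omega.
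\end{equation}

\textbf{Interface conditions on $\Gamma_{cm}$}. Posing \eqref{sys3} on all of $\Omega$ expresses that $\vp$, $\mu$ and their normal derivatives do not jump. The flows are coupled by conservation of mass, balance of normal forces and the Beavers-Joseph-Saffman-Jones law:
\begin{equation}\label{sys5}
\begin{gathered}
\ub_m\cdot\nb_{cm}=\ub_c\cdot\nb_{cm},\qquad -\nb_{cm}\cdot\mathbb{T}\nb_{cm}=P_m,\\
-\btau_i\cdot\mathbb{T}\nb_{cm}=\beta\,\nu(\vp)\,\ub_c\cdot\btau_i\quad(1\le i\le d-1),
\end{gathered}
\end{equation}
where $\beta=\alpha_{BJSJ}/\sqrt{\mathrm{trace}(\Pi)}$ and $\alpha_{BJSJ}\ge0$. We call \eqref{sys1}--\eqref{sys5} the CHSD system.

For a single fluid, the coupling of free flow with Darcy flow is analyzed in \cite{LSY,CGR}, among many other works. The existence proof for the CHSD system in \cite{HWW} discretizes time with a convex splitting. Each step is a nonlinear elliptic system, which is solved with the Browder-Minty theorem and two homotopies for the Leray-Schauder degree. Several interpolants in time are then compared and passed to the limit. Wang and Wu \cite{WW} later treated thermal convection in the same geometry. Their weak formulation contains no pressure, but their construction still uses time discretization and the Leray-Schauder principle, together with a Brinkman regularization and two successive limits. The Navier-Stokes version of the two phase model is studied in \cite{HHWW}, and numerical schemes for the CHSD system in \cite{CHW}.

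Our proof of existence (Theorem \ref{thmEx}) rests on three observations. First, the energy law survives when the velocity is restricted to \emph{any} finite-dimensional space of fields that are solenoidal across the interface. After adding an inertia of size $1/n$ at the $n$-th Galerkin level, one therefore has an ordinary differential equation with an exact energy identity, whether or not $\varpi$ vanishes. No nonlinear elliptic problem has to be solved. Second, the velocity enters the equations linearly, so we need neither a bound on the time derivative of the approximate velocity nor its compactness in space-time. Third, the pressure need not be approximated, since it can be read off from the limit by orthogonality in $\mathbf{L}^2(\Omega_m)$. The same formulation reduces weak-strong uniqueness (Theorem \ref{thmUn}) to one remainder estimate.

The ingredients have earlier sources. A single velocity space for Stokes-Darcy flow appears in \cite{LSY}. The space $\Z$ below and the compactness argument of Lemma \ref{coer} come from \cite{HWW}, and $\Z$ is the test space in \cite{WW}. Galerkin approximation by Neumann eigenfunctions is standard for Cahn-Hilliard flows in a single domain \cite{Boyer,LTZ,JWZ,GL}, and our bounds for $\vp$ are close to those in \cite{JWZ}. Vanishing inertia is a familiar route to quasi-static problems; see \cite{LLW} for a recent use. The treatment of the velocity at fixed times goes back to Leray \cite{Leray} and Hopf \cite{Hopf}. The uniqueness proof is a condensed form of the energy method of \cite{HWW}. No result of these papers is assumed.

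Section 2 fixes the setting and states the results. Existence is proved in Section 3 and weak-strong uniqueness in Section 4. Section 5, which those proofs do not use, shows that the one case we exclude cannot be included.

\section{Preliminaries and Main Results}

\subsection{Functional spaces}

The $L^2$ inner products over $\Omega$, $\Omega_c$, $\Omega_m$ are $(\cdot,\cdot)$, $(\cdot,\cdot)_c$, $(\cdot,\cdot)_m$, with norms $\|\cdot\|$, $\|\cdot\|_c$, $\|\cdot\|_m$. Spaces written without a domain are taken over $\Omega$. Duality is denoted by $\langle\cdot,\cdot\rangle$ and weak continuity by $C_w$. Let
\begin{align*}
\Hc&=\{\vb_c\in\mathbf{H}^1(\Omega_c):\ \nabla\cdot\vb_c=0,\ \vb_c=\mathbf{0}\text{ on }\Gamma_c\},\\
X_m&=\{q\in H^1(\Omega_m):\ (q,1)_m=0\},
\end{align*}
and let $\Lc$ be the closure of $\Hc$ in $\mathbf{L}^2(\Omega_c)$. By the Poincar\'e inequality, $X_m$ is a Hilbert space with norm $\|\nabla q\|_m$. Put
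\begin{gather*}
b(\vb,q)=(\vb_m,\nabla q)_m+\int_{\Gamma_{cm}}(\vb_c\cdot\nb_{cm})\,q\,dS,\\
\Z=\{\vb\in\mathbf{L}^2:\ \vb_c\in\Hc,\ b(\vb,q)=0\ \text{for all }q\in X_m\}.
\end{gather*}
This is a separable Hilbert space with $\|\vb\|_\Z^2=\|\vb_c\|_{\mathbf{H}^1(\Omega_c)}^2+\|\vb_m\|_m^2$. Fields in $\Hc$ have zero total flux through $\Gamma_{cm}$, so $b(\vb,q)=0$ for all $\vb\in\Z$ and all $q\in H^1(\Omega_m)$. Green's formula in $\Omega_c$ then gives
\begin{equation}\label{sol}
(\vb,\nabla\psi)=0\qquad\text{for all }\vb\in\Z,\ \psi\in H^1.
\end{equation}
There is a bounded linear extension operator $R:\Hc\to\Z$. Indeed, extend $\vb_c$ by $\nabla h$, where $h\in X_m$ is the Riesz representative of $q\mapsto-\int_{\Gamma_{cm}}(\vb_c\cdot\nb_{cm})q\,dS$.

Throughout, $\alpha=\frac85$ if $d=3$, and $\alpha\in(\frac43,2)$ is arbitrary if $d=2$. Define $\theta$ and the conjugate exponent $\alpha'$ by
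\begin{equation}\label{exp}
\frac1\alpha=\frac12+\frac\theta2,\qquad \frac1{\alpha'}=\frac12-\frac\theta2.
\end{equation}
Thus $0<\theta<\frac12$, and $\theta=\frac14$, $\alpha'=\frac83$ if $d=3$. We use the following classical facts.

\emph{Korn's inequality} \cite{Nitsche}. For $\vb_c\in\mathbf{H}^1(\Omega_c)$, $\|\vb_c\|_{\mathbf{H}^1(\Omega_c)}\le C(\|\vb_c\|_c+\|\DD(\vb_c)\|_c)$.

\emph{Neumann regularity} \cite[Sections 2.4--2.5]{Grisvard}. If $\vp\in H^1$ is a weak solution of $-\Delta\vp=g$, $\partial_\nb\vp=0$, with $g\in H^k$, then
\begin{equation}\label{ell}
\|\vp\|_{H^{k+2}}\le C(\|g\|_{H^k}+\|\vp\|_{H^1}),\qquad k=0,1.
\end{equation}

\emph{The Aubin-Lions-Simon lemma} \cite[Corollary 4]{Simon}. Let $B_0\subset B\subset B_1$ be Banach spaces, the first embedding being compact. A set bounded in $L^p(0,T;B_0)$, with time derivatives bounded in $L^r(0,T;B_1)$ for some $r>1$, is relatively compact in $L^p(0,T;B)$ if $p<\infty$, and in $C([0,T];B)$ if $p=\infty$.

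\emph{Sobolev and interpolation inequalities}. With $[\vp]=\|\vp\|_{H^1}^{1-\theta}\|\vp\|_{H^3}^\theta$,
\begin{equation}\label{int}
\|\psi\nabla\vp\|\le C\|\psi\|_{H^1}[\vp],\qquad \|\vp\|_{L^\infty}\le C[\vp],\qquad \|\vp\|_{H^2}^2\le C\|\vp\|_{H^1}\|\vp\|_{H^3}.
\end{equation}
The last bound and $\|\vp\|_{H^{1+2\theta}}\le C[\vp]$ hold by interpolation. For $d=3$, the first two follow from $H^{1/2}\subset L^3$, $H^1\subset L^6$ and Agmon's inequality $\|\vp\|_{L^\infty}^2\le C\|\vp\|_{H^1}\|\vp\|_{H^2}$. For $d=2$, they follow from $H^{2\theta}\subset L^{2/(1-2\theta)}$, $H^1\subset L^{1/\theta}$ and $H^{1+2\theta}\subset L^\infty$. Finally, $H^1\subset L^6$ and $\|\nabla f(\vp)\|\le\|3\vp^2-1\|_{L^3}\|\nabla\vp\|_{L^6}$ give
\begin{equation}\label{fest}
\|f(\vp)\|\le C_K,\qquad \|f(\vp)\|_{H^1}\le C_K\|\vp\|_{H^2},\qquad\text{if }\|\vp\|_{H^1}\le K.
\end{equation}

\subsection{Basic energy law}

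We collect the friction terms in the bilinear forms
\begin{align*}
a_c(\vp;\ub_c,\vb_c)&=2(\nu(\vp)\DD(\ub_c),\DD(\vb_c))_c+\sum_{i=1}^{d-1}\int_{\Gamma_{cm}}\beta\nu(\vp)(\ub_c\cdot\btau_i)(\vb_c\cdot\btau_i)\,dS,\\
a(\vp;\ub,\vb)&=a_c(\vp;\ub_c,\vb_c)+(\nu(\vp)\Pi^{-1}\ub_m,\vb_m)_m.
\end{align*}
The free energy, the total energy and the dissipation are
\begin{gather*}
E(\vp)=\int_\Omega\Big(\frac\epsilon2|\nabla\vp|^2+\frac1\epsilon F(\vp)\Big)dx,\qquad \E=\frac\varpi2\|\ub_c\|_c^2+E(\vp),\\
\D=a(\vp;\ub,\ub)+(\M(\vp)\nabla\mu,\nabla\mu).
\end{gather*}
If a smooth solution of \eqref{sys1}--\eqref{sys2} is tested with $\vb\in\Z$, the pressure terms add up to $b(\vb,P_m)=0$. What remains is
\begin{equation}\label{mom}
\varpi\langle\partial_t\ub_c,\vb_c\rangle+a(\vp;\ub,\vb)=(\mu\nabla\vp,\vb)\qquad\text{for all }\vb\in\Z.
\end{equation}
Taking $\vb=\ub$ and testing \eqref{sys3} with $\mu$ gives $\frac{d}{dt}\E=-\D$. We shall need this computation only in finite dimensions.

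\subsection{Weak formulation and main results}

Our hypotheses are as follows. The first three are those of \cite{HWW}.
\begin{itemize}
\item[(A1)] $\nu\in C^1(\mathbb{R})$ lies between two positive constants, and $\nu'$ is bounded.
\item[(A2)] $\M$ has the same properties.
\item[(A3)] $\Pi=\kappa(x)\mathbb{I}$, where $\kappa$ is measurable and lies between two positive constants. This is understood also on $\Gamma_{cm}$, where $\kappa$ enters $\beta$.
\item[(A4)] If $\varpi=\alpha_{BJSJ}=0$, then $\mathbf{0}$ is the only $\vb_c\in\Hc$ with $\DD(\vb_c)=0$ in $\Omega_c$ and $\vb_c\cdot\nb_{cm}=0$ on $\Gamma_{cm}$.
\end{itemize}

\begin{remark}
Condition (A4) is void if $\varpi>0$ or $\alpha_{BJSJ}>0$. It also holds if $\Omega_c$ is connected and $|\Gamma_c|>0$. It only rules out an enclosed conduit whose fluid can rotate rigidly with neither inertia nor friction. The condition is not stated in \cite{HWW}, but it is implicit in the proof there: for $\varpi=0$ an enclosed conduit is handled through the tangential trace of $\ub_c$, which $\D$ controls only if $\alpha_{BJSJ}>0$. Without (A4) both theorems below are false (Proposition \ref{counter}).
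\end{remark}

When $\varpi=0$, all terms carrying the factor $\varpi$ are omitted and no $\ub_0$ is given.

\begin{definition}\label{def}
Let $T>0$, $\vp_0\in H^1$ and $\ub_0\in\mathbf{L}^2(\Omega_c)$. A finite energy weak solution of the CHSD system consists of functions
\begin{equation}\label{reg}
\begin{aligned}
&\ub_c\in L^2(0,T;\Hc),\qquad \ub_m\in L^2(0,T;\mathbf{L}^2(\Omega_m)),\qquad \mu\in L^2(0,T;H^1),\\
&\varpi\ub_c\in C_w([0,T];\Lc)\cap W^{1,\alpha}(0,T;(\Hc)'),\\
&\vp\in C_w([0,T];H^1)\cap L^2(0,T;H^3)\cap W^{1,\alpha}(0,T;(H^1)')
\end{aligned}
\end{equation}
and $P_m\in L^\alpha(0,T;X_m)$ with the following properties.

(1) For a.e.\ $t$ and all $\vb_c\in\Hc$, $q\in X_m$,
\begin{gather}
\varpi\langle\partial_t\ub_c,\vb_c\rangle+a_c(\vp;\ub_c,\vb_c)+\int_{\Gamma_{cm}}P_m(\vb_c\cdot\nb_{cm})\,dS=(\mu\nabla\vp,\vb_c)_c,\label{w1}\\
b(\ub,q)=0,\qquad \nu(\vp)\Pi^{-1}\ub_m=-\nabla P_m+\mu\nabla\vp\quad\text{in }\Omega_m.\label{w2}
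\end{gather}

(2) For a.e.\ $t$ and all $\psi\in H^1$,
\begin{gather}
\langle\partial_t\vp,\psi\rangle+(\ub\cdot\nabla\vp,\psi)+(\M(\vp)\nabla\mu,\nabla\psi)=0,\label{w3}\\
(\mu,\psi)=\epsilon(\nabla\vp,\nabla\psi)+\epsilon^{-1}(f(\vp),\psi).\label{w4}
\end{gather}

(3) $\vp(0)=\vp_0$, and $\varpi(\ub_c(0)-\ub_0,\vb_c)_c=0$ for all $\vb_c\in\Hc$.

(4) For $s=0$ and for a.e.\ $s\in(0,T)$,
\begin{equation}\label{ei}
\E(t)+\int_s^t\D\,d\tau\le\E(s)\qquad\text{for all }t\in[s,T].
\end{equation}
\end{definition}

\begin{remark}
This is \cite[Definition 2.1]{HWW}, with the equations written at a.e.\ time instead of being integrated in time. The space for $\partial_t\ub_c$ is written there as $(\mathbf{H}^1(\Omega_c))'$, but the derivative is estimated from an equation whose test fields lie in $\Hc$. We have made this meaning explicit, both for the derivative and for the initial value. A literal reading in $(\mathbf{H}^1(\Omega_c))'$ would force $\nabla\cdot\ub_0=0$, whereas $\ub_0\in\mathbf{L}^2(\Omega_c)$ is arbitrary. By (3), $\ub_c(0)$ is the orthogonal projection of $\ub_0$ onto $\Lc$, so $\E(0)\le\frac\varpi2\|\ub_0\|_c^2+E(\vp_0)$.
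\end{remark}

The two results of \cite{HWW} read as follows.

\begin{theorem}[Existence of finite energy weak solutions]\label{thmEx}
Let $d=2,3$ and $\varpi\ge0$, and assume (A1)--(A4). For every $T>0$, $\vp_0\in H^1(\Omega)$ and, if $\varpi>0$, $\ub_0\in\mathbf{L}^2(\Omega_c)$, the CHSD system has a finite energy weak solution on $[0,T]$.
\end{theorem}

\begin{theorem}[Weak-strong uniqueness]\label{thmUn}
Under the same assumptions, let $(\ub,P_m,\vp,\mu)$ be a finite energy weak solution. Let $(\tu,\tilde P_m,\tvp,\tilde\mu)$ satisfy Definition \ref{def}, except possibly (4), with the same data. If
$$\tu\in L^{\alpha'}(0,T;\Z),\qquad \tvp\in L^{\alpha'}(0,T;H^3),$$
then the two solutions coincide. In particular, the exponent $\frac83$ suffices for $d=2,3$.
\end{theorem}

\section{Existence of Weak Solutions}

We first reduce the Stokes-Darcy part to the single equation \eqref{mom}. We then solve a finite-dimensional version of the reduced system and pass to the limit.

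\subsection{Reduction to one momentum equation}

For $\vp,\mu$ as in \eqref{reg}, we have $\|\mu\nabla\vp\|\le C\|\mu\|_{H^1}\|\vp\|_{H^3}^\theta$ by \eqref{int}. H\"older's inequality and \eqref{exp} give
\begin{equation}\label{force}
\mu\nabla\vp\in L^\alpha(0,T;\mathbf{L}^2).
\end{equation}

\begin{lemma}\label{press}
Let $\ub,\vp,\mu$ be as in \eqref{reg}. Then \eqref{w1}--\eqref{w2} hold with some $P_m\in L^\alpha(0,T;X_m)$ if and only if, for a.e.\ $t$, $\ub\in\Z$ and \eqref{mom} holds.
\end{lemma}

\begin{proof}
The first condition in \eqref{w2} says that $\ub\in\Z$. The second says that $\mathbf{g}=\nabla P_m$, where
$$\mathbf{g}:=\mu\nabla\vp-\nu(\vp)\Pi^{-1}\ub_m\in L^\alpha(0,T;\mathbf{L}^2(\Omega_m)).$$
If $\mathbf{g}=\nabla P_m$, then $(\mathbf{g},\vb_m)_m=-\int_{\Gamma_{cm}}P_m(\vb_c\cdot\nb_{cm})\,dS$ for $\vb\in\Z$. In that case \eqref{mom} for $\vb$ is the same equation as \eqref{w1} for $\vb_c$, and every $\vb_c\in\Hc$ occurs, because we may take $\vb=R\vb_c$.

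It remains to see that \eqref{mom} forces $\mathbf{g}$ to be a gradient. If $\vb_m\in\mathbf{L}^2(\Omega_m)$ is orthogonal to the closed subspace $\nabla X_m$, its extension by zero lies in $\Z$, and \eqref{mom} gives $(\mathbf{g},\vb_m)_m=0$. Hence $\mathbf{g}=\nabla P_m$ with $P_m(t)\in X_m$. Since $\nabla:X_m\to\nabla X_m$ is an isometry, $P_m\in L^\alpha(0,T;X_m)$.
\end{proof}

\begin{lemma}\label{coer}
There is a constant $C$ such that $\|\vb\|_\Z^2\le C\big(\varpi\|\vb_c\|_c^2+a(\vp;\vb,\vb)\big)$ for all $\vb\in\Z$ and $\vp\in H^1$.
\end{lemma}

\begin{proof}
By (A1) we may take $\vp=0$. If the claim fails, the bracket tends to zero along a sequence of unit vectors $\vb^k\in\Z$. Then $\vb_m^k\to\mathbf{0}$ and $\DD(\vb_c^k)\to0$ in $L^2$. A subsequence of $\vb_c^k$ converges in $\mathbf{L}^2(\Omega_c)$ by Rellich's theorem, hence in $\mathbf{H}^1(\Omega_c)$ by Korn's inequality. The limit is a unit vector $\vb\in\Z$ for which the bracket vanishes. Thus $\vb_m=\mathbf{0}$ and $\DD(\vb_c)=0$. As $b(\vb,q)=0$ for all $q\in H^1(\Omega_m)$, also $\vb_c\cdot\nb_{cm}=0$ on $\Gamma_{cm}$.

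If $\varpi>0$, then $\vb_c=\mathbf{0}$ at once. If $\alpha_{BJSJ}>0$, the tangential trace vanishes too, so $\vb_c\in\mathbf{H}_0^1(\Omega_c)$ and $\|\nabla\vb_c\|_c^2=2\|\DD(\vb_c)\|_c^2=0$. Otherwise (A4) applies. In each case $\vb=\mathbf{0}$, a contradiction.
\end{proof}

\subsection{Construction of approximate solutions}

Definition \ref{def} involves only the projection of $\ub_0$ onto $\Lc$, so we assume $\ub_0\in\Lc$.

Let $\Z_n$ be spanned by the first $n$ vectors of any orthonormal basis of $\Z$. Let $V_n\subset H^3$ be spanned by the first $n$ eigenfunctions of the Neumann Laplacian on $\Omega$; it contains the constants. The $L^2$-orthogonal projection $\pi_n$ onto $V_n$ is also orthogonal in $H^1$, and $\pi_n\psi\to\psi$ in $H^1$ for $\psi\in H^1$. For every $\varpi\ge0$,
$$\sigma_n(\ub,\vb)=\varpi(\ub_c,\vb_c)_c+\tfrac1n(\ub,\vb)$$
is an inner product on $\Z_n$. We look for $(\ub^n,\vp^n):[0,T]\to\Z_n\times V_n$ such that, for all $\vb\in\Z_n$ and $\psi\in V_n$,
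\begin{gather}
\sigma_n(\partial_t\ub^n,\vb)+a(\vp^n;\ub^n,\vb)=(\mu^n\nabla\vp^n,\vb),\label{g1}\\
(\partial_t\vp^n,\psi)+(\ub^n\cdot\nabla\vp^n,\psi)+(\M(\vp^n)\nabla\mu^n,\nabla\psi)=0,\label{g2}\\
\mu^n:=-\epsilon\Delta\vp^n+\epsilon^{-1}\pi_nf(\vp^n)\in V_n,\label{g3}\\
\sigma_n(\ub^n(0),\vb)=\varpi(\ub_0,\vb_c)_c,\qquad \vp^n(0)=\pi_n\vp_0.\label{g4}
\end{gather}
Put $\E_n=\frac12\sigma_n(\ub^n,\ub^n)+E(\vp^n)$, and let $\D_n$ be the dissipation of $(\ub^n,\vp^n,\mu^n)$.

\begin{lemma}\label{gal}
Problem \eqref{g1}--\eqref{g4} has a $C^1$ solution on $[0,T]$. It satisfies
\begin{gather}
\E_n(t)+\int_s^t\D_n\,d\tau=\E_n(s),\qquad 0\le s\le t\le T,\label{en}\\
\limsup_{n\to\infty}\E_n(0)\le\tfrac\varpi2\|\ub_0\|_c^2+E(\vp_0),\label{en0}
\end{gather}
and, with $C$ independent of $n$,
\begin{gather}
\sup_{[0,T]}\big(\|\vp^n\|_{H^1}^2+\varpi\|\ub_c^n\|_c^2+\tfrac1n\|\ub^n\|^2\big)\le C,\label{b1}\\
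\int_0^T\big(\|\ub^n\|_\Z^2+\|\mu^n\|_{H^1}^2+\|\vp^n\|_{H^3}^2+\|\partial_t\vp^n\|_{(H^1)'}^\alpha\big)\,dt\le C.\label{b2}
\end{gather}
\end{lemma}

\begin{proof}
Since $\sigma_n$ is an inner product and $V_n\subset C(\overline\Omega)$, the problem is an initial value problem for an ordinary differential equation with locally Lipschitz right-hand side. It has a local solution. Take $\vb=\ub^n$ and $\psi=\mu^n$, and add \eqref{g1} and \eqref{g2}. The coupling terms cancel and $(\partial_t\vp^n,\mu^n)=\frac{d}{dt}E(\vp^n)$, which gives \eqref{en}.

By \eqref{g4} and the Cauchy-Schwarz inequality, $\sigma_n(\ub^n(0),\ub^n(0))\le\varpi\|\ub_0\|_c^2$. Also $E(\pi_n\vp_0)\to E(\vp_0)$. This proves \eqref{en0}. Since $F(s)\ge s^2-2$, we obtain \eqref{b1} on the interval of existence, so the solution extends to $[0,T]$.

By \eqref{en} and Lemma \ref{coer}, $\ub^n$ is bounded in $L^2(0,T;\Z)$ and $\nabla\mu^n$ in $L^2(0,T;\mathbf{L}^2)$. The quantity $(\mu^n,1)=\epsilon^{-1}(f(\vp^n),1)$ is bounded by \eqref{fest}, so $\mu^n$ is bounded in $L^2(0,T;H^1)$. Applying \eqref{ell} and \eqref{fest} to \eqref{g3}, with $k=0$ and then $k=1$, we get
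$$\|\vp^n\|_{H^2}\le C(1+\|\mu^n\|),\qquad \|\vp^n\|_{H^3}\le C(\|\mu^n\|_{H^1}+\|\vp^n\|_{H^2}).$$
Finally, $(\partial_t\vp^n,\psi)=(\partial_t\vp^n,\pi_n\psi)$ for $\psi\in H^1$, so \eqref{g2} and \eqref{int} give
$$\|\partial_t\vp^n\|_{(H^1)'}\le C\big(\|\nabla\mu^n\|+\|\ub^n\|\,\|\vp^n\|_{H^3}^\theta\big).$$
The right-hand side is bounded in $L^\alpha(0,T)$ by \eqref{exp}.
\end{proof}

\subsection{Proof of Theorem \ref{thmEx}}

\textbf{Step 1. Convergence.} By \eqref{b1}, \eqref{b2} and the Aubin-Lions-Simon lemma, along a subsequence,
\begin{align*}
&\ub^n\rightharpoonup\ub\ \text{ in }L^2(0,T;\Z),\qquad \mu^n\rightharpoonup\mu\ \text{ in }L^2(0,T;H^1),\\
&\vp^n\rightharpoonup\vp\ \text{ in }L^2(0,T;H^3)\cap W^{1,\alpha}(0,T;(H^1)'),\\
&\vp^n\to\vp\ \text{ in }L^2(0,T;H^2)\cap C([0,T];L^4),\qquad \vp^n(t)\to\vp(t)\ \text{ in }H^2\text{ for a.e. }t.
\end{align*}
In view of \eqref{b1}, $\vp^n(t)\rightharpoonup\vp(t)$ in $H^1$ for every $t$, $\vp\in C_w([0,T];H^1)$ and $\vp(0)=\vp_0$.

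Since $H^2\subset C(\overline\Omega)$, the coefficients $\nu(\vp^n)$, $\M(\vp^n)$ and their square roots converge boundedly and almost everywhere, both in $\Omega\times(0,T)$ and on $\Gamma_{cm}\times(0,T)$. Multiplication by such a sequence preserves weak convergence in $L^2$. As $\D_n$ is a sum of squared $L^2$ norms, it follows that
\begin{equation}\label{lsc}
\int_s^t\D\,d\tau\le\liminf_{n\to\infty}\int_s^t\D_n\,d\tau,\qquad 0\le s\le t\le T.
\end{equation}
It also follows that, for fixed $\vb\in\Z$ and $\psi\in H^1$, the terms $a(\vp^n;\ub^n,\vb)$ and $(\M(\vp^n)\nabla\mu^n,\nabla\psi)$ converge weakly in $L^1(0,T)$ to the corresponding terms for $(\ub,\vp,\mu)$. The same holds for $(\mu^n\nabla\vp^n,\vb)$ and $(\ub^n\cdot\nabla\vp^n,\psi)$. Indeed, the trilinear form $(\psi,\vp,\vb)\mapsto(\psi\nabla\vp,\vb)$ is bounded on $H^1\times H^2\times\mathbf{L}^2$, and in each term one argument is fixed, one converges strongly and one weakly. Lastly, $f(\vp^n)\to f(\vp)$ in $C([0,T];L^{4/3})$.

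\medskip
\textbf{Step 2. The equations.} Letting $n\to\infty$ in \eqref{g2}--\eqref{g3} gives \eqref{w3}--\eqref{w4} for $\psi\in\bigcup_kV_k$, and then for all $\psi\in H^1$ by density.

Define $\langle G,\vb\rangle=(\mu\nabla\vp,\vb)-a(\vp;\ub,\vb)$. By \eqref{force}, $G\in L^\alpha(0,T;\Z')$. Fix $\vb\in\bigcup_k\Z_k$, integrate \eqref{g1} in time and use \eqref{g4}. Since $\frac1n\|\ub^n(t)\|\le Cn^{-1/2}$ by \eqref{b1}, we find
\begin{equation}\label{lim}
\lim_{n\to\infty}\varpi(\ub_c^n(t),\vb_c)_c=\varpi(\ub_0,\vb_c)_c+\int_0^t\langle G,\vb\rangle\,d\tau\qquad\text{for every }t\in[0,T].
\end{equation}
By \eqref{b1} and density, this holds for all $\vb\in\Z$.

If $\varpi=0$, then \eqref{lim} says that $G=0$, which is \eqref{mom}. If $\varpi>0$, take $\vb=R\vb_c$ in \eqref{lim}. It shows that the bounded sequence $\ub_c^n(t)$ converges weakly in $\Lc$ for every $t$. The limit is weakly continuous in $t$ and equals $\ub_0$ at $t=0$. By dominated convergence it is a representative of $\ub_c$, which we use from now on. Differentiating \eqref{lim} gives $\varpi\partial_t\ub_c=G\circ R\in L^\alpha(0,T;(\Hc)')$ and \eqref{mom}.

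In both cases \eqref{reg} holds, and Lemma \ref{press} supplies $P_m$. This proves (1)--(3) of Definition \ref{def}.

\medskip
\textbf{Step 3. The energy inequality.} For every $t$, the convergence of $\vp^n(t)$ and $\varpi\ub_c^n(t)$ found above gives $\E(t)\le\liminf_n\E_n(t)$. With \eqref{en} and \eqref{lsc},
$$\E(t)+\int_s^t\D\,d\tau\le\liminf_{n\to\infty}\E_n(s),\qquad 0\le s\le t\le T.$$
For $s=0$, the right-hand side is at most $\E(0)$ by \eqref{en0}. For a.e.\ $s$, we have $\vp^n(s)\to\vp(s)$ in $H^2$ and, by Fatou's lemma and \eqref{b2}, $\liminf_n\|\ub^n(s)\|_\Z<\infty$. Fix such an $s$ and a subsequence along which $\ub^n(s)$ is bounded in $\Z$. Along it, $\frac1n\|\ub^n(s)\|^2\to0$, and $\varpi\ub_c^n(s)\to\varpi\ub_c(s)$ strongly in $\mathbf{L}^2(\Omega_c)$ by Rellich's theorem. Hence $\liminf_n\E_n(s)\le\E(s)$. This proves \eqref{ei} and Theorem \ref{thmEx}. \qed

\section{Weak-strong Uniqueness}

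We now prove Theorem \ref{thmUn}. Constants may depend on the norms of $\vp$ and $\tvp$ in $L^\infty(0,T;H^1)$, and a tilde marks quantities formed from the second solution.

Put $w=-\epsilon\Delta\vp$. By \eqref{w4}, $\partial_\nb\vp=0$ and $\mu=w+\epsilon^{-1}f(\vp)$, so $\|\mu\|_{H^1}\le C\|\vp\|_{H^3}$. By \eqref{sol}, $(f(\vp)\nabla\vp,\vb)=(\nabla F(\vp),\vb)=0$ for $\vb\in\Z$. Hence \eqref{mom} and \eqref{w3} combine into
\begin{equation}\label{abs}
\varpi\langle\partial_t\ub_c,\vb_c\rangle+\langle\partial_t\vp,\psi\rangle=-N(\vb,\psi)\qquad\text{for all }(\vb,\psi)\in\Z\times H^1,
\end{equation}
where
$$N(\vb,\psi)=a(\vp;\ub,\vb)+(\M(\vp)\nabla\mu,\nabla\psi)+(\ub\cdot\nabla\vp,\psi)-(\vb\cdot\nabla\vp,w).$$
Using \eqref{int} and the operator $R$, we deduce
\begin{equation}\label{dt}
\varpi\|\partial_t\ub_c\|_{(\Hc)'}+\|\partial_t\vp\|_{(H^1)'}\le C(\|\ub\|_\Z+\|\vp\|_{H^3})(1+\|\vp\|_{H^3}^\theta).
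\end{equation}
The right-hand side lies in $L^\alpha(0,T)$. Together with Lemma \ref{press}, this shows that for $d=2$ Definition \ref{def} does not depend on $\alpha$, so one may choose $\alpha=\frac85$ there too. For the second solution, the right-hand side of \eqref{dt} lies in $L^2(0,T)$, because $\frac1{\alpha'}+\frac\theta2=\frac12$.

\medskip
\textbf{Step 1. An inequality for the difference.} For $y=(\ub,\vp)$ and $\tilde y=(\tu,\tvp)$, let
$$Q(y,\tilde y)=\varpi(\ub_c,\tu_c)_c+\epsilon(\nabla\vp,\nabla\tvp),\qquad Q_0=Q(y,y)(0).$$
We claim that, for all $t$,
\begin{align}
Q(y,\tilde y)(t)&=Q_0-\int_0^t\big(N(\tu,\tilde w)+\tilde N(\ub,w)\big)\,d\tau,\label{q1}\\
Q(\tilde y,\tilde y)(t)&=Q_0-2\int_0^t\tilde N(\tu,\tilde w)\,d\tau,\label{q2}\\
Q(y,y)(t)&\le Q_0-2\int_0^tN(\ub,w)\,d\tau.\label{q3}
\end{align}

Recall that $L^2(0,T;V)\cap H^1(0,T;V')\subset C([0,T];H)$ for a Hilbert triple $V\subset H\subset V'$ \cite[Chapter III, Lemma 1.2]{Temam}. Apply this to $\varpi\tu_c$ with $V=\Hc$, and to $(I-\Delta)^{1/2}\tvp$ with $V$ the domain of the Neumann Laplacian. It shows that $(\varpi\tu_c,\tvp)$ is strongly continuous in $\Lc\times H^1$. Thus the left-hand sides of \eqref{q1} and \eqref{q2} are continuous in $t$. The product rule
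$$\frac{d}{dt}Q(y,\tilde y)=\varpi\langle\partial_t\ub_c,\tu_c\rangle+\langle\partial_t\vp,\tilde w\rangle+\varpi\langle\partial_t\tu_c,\ub_c\rangle+\langle\partial_t\tvp,w\rangle$$
holds for the time mollifications of $y$ and $\tilde y$. It passes to the limit in the sense of distributions, since the first two terms pair $L^\alpha$ with $L^{\alpha'}$ in time and the last two pair $L^2$ with $L^2$. With \eqref{abs} this gives \eqref{q1}. Replacing $y$ by $\tilde y$ gives \eqref{q2}.

Next, the time mollifications $\vp_\delta$ of $\vp$ are bounded in $L^\infty(H^1)\cap L^4(H^2)$ by \eqref{int}. On compact subintervals of $(0,T)$ we therefore have $f(\vp_\delta)\rightharpoonup f(\vp)$ in $L^4(H^1)$ by \eqref{fest}, while $\partial_t\vp_\delta\to\partial_t\vp$ in $L^{4/3}((H^1)')$. Since $\vp\in C([0,T];L^4)$, the chain rule and \eqref{w3} yield
$$\int_\Omega\big(F(\vp(t))-F(\vp_0)\big)dx=\int_0^t\langle\partial_t\vp,f(\vp)\rangle\,d\tau=-\int_0^t(\M(\vp)\nabla\mu,\nabla f(\vp))\,d\tau.$$
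Insert this in \eqref{ei} with $s=0$. As $N(\ub,w)=a(\vp;\ub,\ub)+(\M(\vp)\nabla\mu,\nabla w)$, the result is \eqref{q3}.

Set $\Ub=\ub-\tu$, $\Phi=\vp-\tvp$, $W=w-\tilde w$ and
$$X^2=\varpi\|\Ub_c\|_c^2+\epsilon\|\nabla\Phi\|^2,\qquad Y^2=\|\Ub\|_\Z^2+\|\nabla W\|^2.$$
Adding \eqref{q2} and \eqref{q3} and subtracting twice \eqref{q1}, we obtain
\begin{equation}\label{rel}
X(t)^2+2\int_0^t(N-\tilde N)(\Ub,W)\,d\tau\le0.
\end{equation}

\medskip
\textbf{Step 2. The remainder.} Write $f(\vp)-f(\tvp)=g\Phi$ with $g=\vp^2+\vp\tvp+\tvp^2-1$. The terms $\pm(\Ub\cdot\nabla\vp,W)$ cancel, and
$$(N-\tilde N)(\Ub,W)=a(\vp;\Ub,\Ub)+(\M(\vp)\nabla W,\nabla W)+\mathcal{R},$$
where
\begin{align*}
\mathcal{R}={}&a(\vp;\tu,\Ub)-a(\tvp;\tu,\Ub)+\big((\M(\vp)-\M(\tvp))\nabla\tilde\mu,\nabla W\big)\\
&+\epsilon^{-1}(\M(\vp)\nabla(g\Phi),\nabla W)+(\tu,W\nabla\Phi)-(\Ub,\tilde w\nabla\Phi).
\end{align*}
By Lemma \ref{coer}, the two terms preceding $\mathcal{R}$ add up to at least $cY^2-CX^2$, with $c>0$.

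The function $\Phi$ has zero mean, by \eqref{w3} with $\psi=1$ and \eqref{sol}. So does $W=-\epsilon\Delta\Phi$. The Poincar\'e inequality, the identity $\epsilon\|\nabla\Phi\|^2=(W,\Phi)$ and \eqref{ell} give
$$\|\Phi\|_{H^1}\le CX,\qquad \|W\|_{H^1}+\|\Phi\|_{H^3}\le CY,\qquad [\Phi]\le CX^{1-\theta}Y^\theta.$$
By (A1), (A2) and \eqref{int}, the differences $\nu(\vp)-\nu(\tvp)$ and $\M(\vp)-\M(\tvp)$ are bounded by $C[\Phi]$ on $\overline\Omega$. Applying \eqref{int} also to $\Phi\nabla g$, $g\nabla\Phi$, $W\nabla\Phi$ and $\tilde w\nabla\Phi$, we get
$$|\mathcal{R}|\le Ch\,[\Phi]\,Y,\qquad h:=1+\|\tu\|_\Z+\|\tvp\|_{H^3}+\|g\|_{H^1}.$$
Here $\|g\|_{H^1}\le C(1+\|\vp\|_{L^\infty}+\|\tvp\|_{L^\infty})$, which lies in $L^{2/\theta}(0,T)$ by \eqref{int}. Since $2/\theta>\alpha'$, we have $h\in L^{\alpha'}(0,T)$. By Young's inequality,
$$|\mathcal{R}|\le ChX^{1-\theta}Y^{1+\theta}\le\tfrac c2Y^2+Ch^{\alpha'}X^2.$$
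Thus \eqref{rel} implies
$$X(t)^2+c\int_0^tY^2\,d\tau\le C\int_0^th^{\alpha'}X^2\,d\tau.$$
Gronwall's lemma gives $X=0$ and then $Y=0$. Hence $\ub=\tu$ and $\vp=\tvp$. Finally, \eqref{w4} and \eqref{w2} give $\mu=\tilde\mu$ and $P_m=\tilde P_m$. This proves Theorem \ref{thmUn}. \qed

\section{The Degenerate Case}

If the fluid in the conduit can rotate freely, the capillary force must exert no torque on it. This is a constraint that the initial data need not satisfy.

\begin{proposition}\label{counter}
Let $d=2$, $\Omega=\{|x|<2\}$, $\Omega_c=\{|x|<1\}$, $\nu=\M=\kappa=1$ and $\varpi=\alpha_{BJSJ}=0$. Then the conclusion of Theorem \ref{thmUn} fails for $\vp_0=1$. If $\epsilon$ is large enough, there is also a $\vp_0\in C_0^\infty(\Omega)$ for which no finite energy weak solution exists on any interval $[0,T]$.
\end{proposition}

\begin{proof}
Let $\rb=(-x_2,x_1)$ in $\Omega_c$ and $\rb=\mathbf{0}$ in $\Omega_m$. Then $\rb\in\Z$ and $a(\vp;\cdot,\rb)=0$. For every $\lambda\in\mathbb{R}$, the functions $\ub=\lambda\rb$, $\vp=1$, $\mu=0$, $P_m=0$ form a regular solution. This proves the first assertion.

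For the second, define
$$J(\vp)=\int_{\Omega_c}\Delta\vp\,(\rb\cdot\nabla\vp)\,dx=\int_{\Gamma_{cm}}(\nb_{cm}\cdot\nabla\vp)(\rb_c\cdot\nabla\vp)\,dS.$$
The two integrals agree because $\nabla\vp\cdot\nabla(\rb\cdot\nabla\vp)=\frac12\rb\cdot\nabla|\nabla\vp|^2$ has integral zero over $\Omega_c$. Choose $\vp_0\in C_0^\infty(\Omega)$ equal to $x_2+x_1|x|^2$ on $\Omega_c$. Then
$$J(\vp_0)=\int_{\Omega_c}8x_1(x_1-x_2|x|^2)\,dx=2\pi.$$
Take $\epsilon$ so large that $\|z\|^2\le\frac{\epsilon^2}{2}\|\nabla z\|^2$ for all $z\in H^1$ with zero mean.

Suppose that a finite energy weak solution exists. Taking $\vb_c=\rb_c$ in \eqref{w1} and using \eqref{sol}, we find $J(\vp(t))=0$ for a.e.\ $t$. Put $z=\vp-\vp_0$, which has zero mean, and $\mu_0=-\epsilon\Delta\vp_0+\epsilon^{-1}f(\vp_0)$. From \eqref{ei} and $F''\ge-1$,
$$0\ge E(\vp(t))-E(\vp_0)\ge(\mu_0,z(t))+\tfrac\epsilon4\|\nabla z(t)\|^2.$$
Testing \eqref{w3} with the smooth function $\mu_0$ gives
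$$|(\mu_0,z(t))|\le C\int_0^t(\|\ub\|+\|\nabla\mu\|)\,d\tau\le Ct^{1/2}.$$
Hence $\|z(t)\|_{H^1}\le Ct^{1/4}$. Since $\|z\|_{H^3}^2$ is integrable near $t=0$ and $1/t$ is not, there are times $t_k\to0$ with $J(\vp(t_k))=0$ and $\|z(t_k)\|_{H^3}\le t_k^{-1/2}$. At these times, the trace inequality and \eqref{int} give
$$\|\nabla z\|_{\mathbf{L}^2(\Gamma_{cm})}^2\le C\|z\|_{H^1}\|z\|_{H^2}\le C\|z\|_{H^1}^{3/2}\|z\|_{H^3}^{1/2}\le Ct_k^{1/8}\to0.$$
The boundary form of $J$ now yields $J(\vp_0)=\lim_kJ(\vp(t_k))=0$, a contradiction.
\end{proof}

\end{document}
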